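# Provable Dissipative Preparation of Antiferromagnetic Long-Range Order in the Fermi-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engineered dissipation has been proposed as a route to antiferromagnetic order in the Fermi-Hubbard model. The evidence that this order survives coherent hopping comes from a $3\times3$ lattice and a product-state ansatz. We construct homogeneous two-site jump operators for which long-range order can be proved in every dimension $d\ge2$. An atom is removed conditionally on one neighbor, and the vacancy is refilled conditionally on another. If the dissipation rate $\gamma$ exceeds a fixed multiple of the hopping $t$, every initial state in a trap with diagonal edges becomes ordered in a time proportional to the diameter of the trap. The remaining density of defects is of order $t^2/(\gamma^2+U^2)$, uniformly in the system size and for every interaction $U$. We prove matching lower bounds on the time and on the defect density. The order survives arbitrary weak local perturbations, coherent or dissipative, and the infinite lattice has two steady states of opposite staggered magnetization.

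## I. Introduction

Fermionic atoms in optical lattices now display antiferromagnetic (AF) order [1,2], but removing entropy from large samples remains a central difficulty in simulating the Hubbard model. Dissipative state engineering [3,4] offers an alternative to cooling, in which the desired state is a steady state of an open system. Diehl, Yi, Daley and Zoller found two-site jump operators whose dark states are the Néel states [5]. Kaczmarczyk, Weimer and Lemeshko proposed a scheme that operates while the Hubbard Hamiltonian stays switched on [6]. They obtained a spin-structure factor of about $0.8$ on a $3\times3$ lattice. For the infinite lattice they used a variational product state, which, as they point out, overestimates the order and misses its dependence on $U$.

These calculations leave open whether the order is long-ranged. Hopping creates defects at a rate proportional to the volume, so a large lattice contains arbitrarily large wrongly ordered domains, and the dissipation must remove them faster than they merge.

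The rigorous results known to us do not settle this question. Fast mixing of Gibbs samplers for the Hubbard model has been proved when the interaction or the hopping is small at the given temperature [7–9], which is outside the ordered phase. A recent proof of Néel order at strong coupling in $d\ge3$ concerns equilibrium and not preparation [10]. The stability theorem of Ref. [11] assumes rapid mixing to a unique state.

For classical spins, robust order is provided by Toom's majority rule [12], also in continuous time [13,14]. Its role in open quantum systems is discussed in Refs. [15,16]. Recent quantum results include a proof for clocked Toom dynamics under Pauli noise [17], a hierarchical autonomous memory with large on-site registers [18], and numerical evidence for noisy sequential circuits that prepare order in linear depth [19]. Our setting has no clock and only four states per site, and the main source of errors is coherent.

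In this work we give a scheme for which AF long-range order is a theorem about the full master equation. As in Ref. [6], the Hamiltonian is unchanged, and the jump operators are time independent, act on two neighboring sites, and do not distinguish the sublattices. Unlike those of Ref. [6], they exchange atoms with a reservoir.

The proof adapts the three linear functionals and the "forks" of the classical contour arguments [12,20,21]. We turn them into a closed set of equal-time differential inequalities for positive observables. In this form a Hamiltonian can be included by an operator inequality, and no classical stability theorem has to be assumed.

## II. The dissipative Fermi-Hubbard model

We consider the region $\Lambda=\{x\in\mathbb Z^d:|x|\le L\}$ with $N$ sites, where $d\ge2$, $L\ge1$ and $|\cdot|$ is the $\ell^1$ norm. For $d=2$ this is a square trap rotated by $45^\circ$. The Hamiltonian is

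$$
H=H_t+UD,\qquad H_t=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}),\qquad D=\sum_x n_{x\uparrow}n_{x\downarrow}. \tag{1}
$$

The dissipation is built from four processes,

$$
\begin{aligned}
\text{removal:}&\quad c_{x\uparrow}\,n_{x+e_1,\uparrow}, &&c_{x\downarrow}\,(1-n_{x+e_1,\uparrow}),\\
\text{refilling:}&\quad c^\dagger_{x\downarrow}(1-n_{x\uparrow})\,n_{x+e_2,\uparrow}, &&c^\dagger_{x\uparrow}(1-n_{x\downarrow})(1-n_{x+e_2,\uparrow}).
\end{aligned} \tag{2}
$$

Here $e_1,e_2$ are lattice unit vectors, and sites outside $\Lambda$ are empty. We resolve these processes according to the state $s$ of site $x$ and complete them with elastic channels. The jump operators are

$$
j_{x,\alpha,s,b}=\sqrt\gamma\;|f_\alpha(s,b)\rangle\langle s|_x\;P^{\,b}_{x+e_\alpha},\qquad \alpha=1,2,\quad b=0,1, \tag{3}
$$

where $P^1_y=n_{y\uparrow}$, $P^0_y=1-n_{y\uparrow}$, and

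| $s$ | $0$ | $\uparrow$ | $\downarrow$ | $\uparrow\downarrow$ |
|---|---|---|---|---|
| $f_1(s,1)$ | $0$ | $0$ | $\downarrow$ | $\downarrow$ |
| $f_1(s,0)$ | $0$ | $\uparrow$ | $0$ | $\uparrow$ |
| $f_2(s,1)$ | $\downarrow$ | $\uparrow$ | $\downarrow$ | $\uparrow\downarrow$ |
| $f_2(s,0)$ | $\uparrow$ | $\uparrow$ | $\downarrow$ | $\uparrow\downarrow$ |

The state evolves in time $\tau$ according to

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\mathcal D\rho+\mathcal V\rho,\qquad 
\mathcal D\rho=\sum_j\Big(j\rho j^\dagger-\tfrac12\{j^\dagger j,\rho\}\Big). \tag{4}
$$

The term $\mathcal V$ describes imperfections and is specified in Sec. III.

Let $A$ be the sublattice of $\mathbb Z^d$ with $|x|\equiv L \pmod 2$, and let $B$ be its complement. Let $|\Omega\rangle$ be the Néel state with $\uparrow$ on $A$ and $\downarrow$ on $B$. We relabel the states of a site as $s_x=+$ (the Néel spin), $-$ (the opposite spin), $0$ (empty) and $2$ (doubly occupied). The projector onto $s_x\ne+$ is denoted by $q_x$.

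We put $u_y=1$ if $n_{y\uparrow}$ differs from its Néel value, and $u_y=0$ otherwise. With $y=x+e_\alpha$, the table takes the same form on both sublattices:

$$
\begin{array}{l|cccc}
s_x & + & 0 & 2 & -\\ \hline
\alpha=1,\ u_y=0 & + & 0 & + & 0\\
\alpha=1,\ u_y=1 & 0 & 0 & - & -\\
\alpha=2,\ u_y=0 & + & + & 2 & -\\
\alpha=2,\ u_y=1 & + & - & 2 & -
\end{array} \tag{5}
$$

All outer neighbors of $\Lambda$ lie in $B$ and therefore have $u_y=0$. This is the reason for the shape of the trap. It follows that $\mathcal D(|\Omega\rangle\langle\Omega|)=0$.

The mechanism can be read from Eq. (5). A staggered spin that agrees with its neighbor at $x+e_1$ is kept. Otherwise it is erased and later replaced by the staggered spin at $x+e_2$. Together the two steps perform Toom's three-site majority vote, with the vacancy storing the intermediate result. A blank state plays a similar role in the approximate-majority protocol of Ref. [22].

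## III. Implementation of the jump operators and imperfections

For each $x$ and $\alpha$ we have $\sum_{s,b}j^\dagger j=\gamma$. Equation (3) is thus equivalent to reading $s_x$ and $n_{x+e_\alpha,\uparrow}$ at random times, with rate $\gamma$, and then adding or removing at most one atom. The same rule applies on every site, including the edge. No staggered field or ordered seed is needed. Some source of atoms is unavoidable if the steady state is to tolerate one-body loss, because otherwise the lattice empties.

We allow for general local imperfections $\mathcal V=\sum_z\mathcal V_z$. Each $\mathcal V_z$ is a Lindblad generator with a Hamiltonian $v_z$ that is even in the fermion operators, and with jump operators $l_{z,m}$ that are each even or odd. These operators are supported within a fixed distance $R$ of $z$, and

$$
\|v_z\|+\sum_m\|l_{z,m}\|^2\le\varepsilon . \tag{6}
$$

No symmetry or translation invariance is required. Examples are atom loss, spin flips, further-neighbor hopping, miscalibrated rates, and a staggered field that favors the other Néel state.

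## IV. Time evolution and steady-state properties

We measure the order by the structure factor of Ref. [6],

$$
I_{\rm AF}=\frac1{N^2}\sum_{x,y}\langle m_xm_y\rangle,\qquad m_x=(-1)^{|x|}(n_{x\uparrow}-n_{x\downarrow}).
$$

The relevant small parameter is

$$
\delta=\frac{t^2}{\gamma^2+U^2}+\frac\varepsilon\gamma .
$$

Throughout, $c$ and $C$, with or without subscripts, are positive constants that depend only on $d$ and $R$. The value of $C$ may change from line to line.

### A. Preparation from an arbitrary state

**Theorem 1.** *There are $c_0$ and $C$ such that, if $|t|+\varepsilon\le c_0\gamma$, then for every real $U$, every $L$, every initial state and all $\tau\ge0$,*

$$
\max_{x\in\Lambda}\,\langle q_x\rangle_\tau\le C\delta+e^{CL-\gamma\tau/10}. \tag{7}
$$

The proof is given in Appendices A and B.

Let $\bar q$ denote the right-hand side of Eq. (7). The operator inequality $m_xm_y\ge1-2q_x-2q_y$ gives

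$$
\langle m_xm_y\rangle\ge1-4\bar q\quad\text{for all }x,y,\qquad I_{\rm AF}\ge1-4\bar q . \tag{8}
$$

The filling differs from one atom per site by at most $\bar q$. By subadditivity, the entropy per site is at most $\bar q\ln(3e/\bar q)$ when $\bar q\le3/4$.

In particular, for $\varepsilon=0$ every steady state obeys

$$
I_{\rm AF}\ge1-\frac{Ct^2}{\gamma^2+U^2}, \tag{9}
$$

however large the lattice. The same bound, with a larger constant, holds from any initial state after a time $10\gamma^{-1}[CL+\ln(1/\delta)]$. Equation (9) improves with $U$, a trend that Ref. [6] observed on nine sites but could not obtain in the thermodynamic limit.

### B. Thermodynamic limit

In a finite trap the edge selects one Néel pattern. The bulk dynamics sustains both. We call a state $\omega$ of the infinite lattice steady if $\omega(\mathcal L^\dagger O)=0$ for all local even observables $O$.

**Theorem 2.** *If $|t|+\varepsilon\le c_0\gamma$, the dynamics on $\mathbb Z^d$ has two steady states $\omega_\pm$ such that, for all $x$ and $y$,*

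$$
\pm\,\omega_\pm(m_x)\ge1-C\delta,\qquad \omega_\pm(m_xm_y)\ge1-C\delta .
$$

*Proof.* For each $L$, keep the imperfections supported in $\Lambda$ and choose a steady state $\rho_L$, for example a limit of time averages. By Theorem 1 it satisfies $\langle q_x\rangle\le C\delta$. Let $\omega_+$ and $\omega_-$ be weak-$*$ limit points along even and odd $L$, respectively. The sublattice $A$ is the even one in the first case and the odd one in the second, which gives the bounds. For a local even $O$, the operator $\mathcal L^\dagger O$ is local and independent of $L$ once $L$ is large. Hence both limits are steady. ∎

We decrease $c_0$ if necessary so that $C\delta<1$, and then the two states are distinct. For $\varepsilon=0$ the generator is translation invariant, so this symmetry is broken spontaneously. Both states persist when the imperfections favor one of them.

### C. Sharpness of the bounds

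**Proposition 3.** *(a) If $\varepsilon=0$ and $|t|\le\gamma$, every steady state of Eq. (4) satisfies*

$$
\frac1N\sum_x\langle q_x\rangle\ge \frac{c\,t^2}{\gamma^2+U^2}.
$$

*(b) Consider any Lindbladian whose terms have bounded range and strength and the parity properties of Sec. III. Suppose it is translation invariant beyond a fixed distance from the edge. Starting from the empty lattice, $I_{\rm AF}(\tau)\le K(\tau+\ln L)/L$ for $L\ge2$, with $K$ independent of $L$ and $\tau$.*

The proof is in Appendix C. Part (a) shows that Theorem 1 gives the defect density of our scheme up to a constant factor. Part (b) shows that no homogeneous local scheme can order every initial state in a time $o(L)$.

### D. A variant without elastic channels

The elastic channels in Eq. (3) can be traded for much weaker incoherent hopping, at the cost of a weaker bound.

**Proposition 4.** *Take the Hamiltonian (1), the four operators (2) multiplied by $\sqrt\gamma$, and the jump operators $\sqrt\kappa\,c^\dagger_{x\sigma}c_{y\sigma}$ for all ordered pairs of neighbors. If $|t|\le\kappa\le c_1\gamma$, then Eq. (7) holds with $\delta=\kappa/\gamma$.*

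This is also proved in Appendix C.

## V. Conclusions

We have shown that homogeneous two-site dissipation prepares AF long-range order in the Fermi-Hubbard model from any initial state, in a time with optimal scaling in the system size. The defect density is of order $t^2/(\gamma^2+U^2)$, and the order is stable against all weak local perturbations.

The result has three main limitations. First, the constant $c_0$ supplied by the proof is extremely small. The theorem establishes an ordered phase, but it does not locate the phase boundary or reach the regime $\gamma\sim t$ simulated in Ref. [6]. Second, the scheme needs a reservoir, and we have not designed a laser configuration for it. Whether the number-conserving operators of Ref. [6] produce long-range order remains open. Third, as in Ref. [6], the prepared state is locally close to a Néel product state with a fixed spin axis. It is not the Hubbard ground state, although its low entropy makes it a candidate starting point for a coherent ramp.

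## Appendix A: Erosion of defect clusters

In Appendices A and B we set $\gamma=1$. Occupation-number configurations are denoted by $\eta$, and functions of $\eta$ are identified with diagonal operators.

### 1. A classical record of the jumps

We attach to the system a classical register that holds a partition $\pi$ of $\Lambda\cup\{\infty\}$ into blocks. Here $\infty$ is an extra point, whose block tracks the influence of the initial state. At $\tau=0$ there is a single block.

Consider a jump $(x,\alpha,s,b)$, with $y=x+e_\alpha$ and new state $s'=f_\alpha(s,b)$. The register is updated as follows.

- If $s'=+$, the site $x$ leaves its block and forms the block $\{x\}$.
- If $s'\neq+$ and $u_y=1$, the blocks of $x$ and $y$ are united. We call such a jump *merging*, even if the two blocks already coincide.
- Otherwise $\pi$ is unchanged.

The new partition $j(\pi)$ is determined by $\pi$ and the label of the jump. Hence

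$$
\dot\rho_\pi=-i[H,\rho_\pi]+\mathcal V\rho_\pi+\sum_j\sum_{\pi_0:\,j(\pi_0)=\pi}j\rho_{\pi_0}j^\dagger-2N\rho_\pi
$$

is a Lindblad evolution of the system and the register. In particular $\rho_\pi\ge0$, and $\rho=\sum_\pi\rho_\pi$ solves Eq. (4). The register is only a device of the proof.

For a function $F(\eta,\pi)$ we write $\langle F\rangle=\sum_\pi\mathrm{Tr}\,\rho_\pi F(\cdot,\pi)$. Since $D$ is diagonal,

$$
\frac{d}{d\tau}\langle F\rangle=\langle\mathcal GF\rangle+\big\langle i[H_t,F]+\mathcal V^\dagger F\big\rangle,\qquad \mathcal GF=\sum_{x,\alpha}(F'-F). \tag{A1}
$$

A prime denotes the value after the jump at $(x,\alpha)$.

### 2. Three weights

Call $x$ *active*, and put $a_x=1$, if $s_x\ne+$ or if the block of $x$ contains another point. Otherwise put $a_x=0$. Thus $q_x\le a_x$. Fix $\lambda=2^{d+10}$ and define

$$
\phi_1(x)=a_x,\qquad 
\phi_2(x)=\begin{cases}\lambda^3a_x,&x\in A,\\ a_x+\lambda^6u_x,&x\in B,\end{cases}\qquad 
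\phi_3(x)=a_x+\mathbf 1[s_x=-],
$$

together with $\phi_i(\infty)=1$. Each weight vanishes on inactive sites and lies in $[1,2\lambda^6]$ on active ones.

We also use three linear functions of $x=(x^1,\dots,x^d)$ that sum to zero,

$$
\ell_2(x)=-2x^1+4x^2,\qquad \ell_3(x)=\sum_{n=1}^d x^n,\qquad \ell_1=-\ell_2-\ell_3 .
$$

The values of $(\ell_1,\ell_2,\ell_3)$ are $(1,-2,1)$ at $e_1$ and $(-5,4,1)$ at $e_2$.

**Lemma 5.** *Consider the jump at $(x,\alpha)$. Put $\mu_i=2\lambda^{\ell_i(e_\alpha)-1}$, $h_2(x)=\mathbf 1[s_x=0]$ and $h_1(x)=a_x-h_2(x)$. No weight increases at a site other than $x$, and*

$$
\phi_i'(x)\le\phi_i(x)-\mathbf 1[i=3]\,h_\alpha(x)+\mathbf 1[\text{merging}]\,\mu_i\,\phi_i(y). \tag{A2}
$$

*Proof.* Uniting two blocks could activate only $x$ or $y$, and $y$ is already active when $u_y=1$. This proves the first claim.

Since $h_\alpha\le\phi_3$, the right-hand side of Eq. (A2) is nonnegative. If $s'=+$, the left-hand side vanishes.

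Suppose $s'\ne+$ and $u_y=0$. By Eq. (5), the transition is $-\to0$ or $0\to0$ for $\alpha=1$, and $-\to-$ or $2\to2$ for $\alpha=2$. No weight increases. The only one of these cases with $h_\alpha=1$ is $-\to0$, where $\phi_3$ drops by one.

It remains to treat merging jumps, for which $u_y=1$. For $i=3$ we have $\phi_3'(x)\le2\le\mu_3\phi_3(y)$. For $i=1,2$ there are two cases.

- Let $\alpha=1$, so that $\mu_1=2$ and $\mu_2=2\lambda^{-3}$. Then $\phi_1'(x)=1=\phi_1(y)$. If $x\in A$, then $\phi_2'(x)=\lambda^3\le\lambda^{-3}\phi_2(y)$. If $x\in B$, removal cannot increase $u_x=n_{x\uparrow}$, so $\phi_2(x)$ grows by at most $1=\lambda^{-3}\phi_2(y)$.
- Let $\alpha=2$, so that $\mu_2=2\lambda^3$. Here $s'\ne+$ implies that $x$ was already active. The only weight among $\phi_1,\phi_2$ that can change is $\phi_2$ on $B$, and it grows by at most $\lambda^6=\lambda^3\phi_2(y)$. ∎

### 3. Families of triples

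An *ordinary triple* is $T=(z_1,z_2,z_3)\in\Lambda^3$, with repetitions allowed. A *rooted triple* is $(\infty,\infty,z_3)$ with $z_3\in\Lambda$. We call the three entries *legs*.

A *family* $\mathbf T$ is a set of $k\ge1$ triples, no two of which share a point. It is called rooted if it contains a rooted triple, and ordinary otherwise. There are finitely many families.

Let $\chi_{\mathbf T}(\pi)$ be the indicator that each triple lies within one block, that different triples lie in different blocks, and that no ordinary triple lies in the block of $\infty$. Define

$$
F_{\mathbf T}=\chi_{\mathbf T}\prod_{T\in\mathbf T}\phi_1(z_1)\phi_2(z_2)\phi_3(z_3).
$$

Lists in which two triples share a point have $\chi=0$ and are discarded below.

We compare $\langle F_{\mathbf T}\rangle$ with the number $W_{\mathbf T}=\prod_{T\in\mathbf T}w(T)$, where

$$
w(z_1,z_2,z_3)=\frac{\nu\,\lambda^{-\ell_1(z_1)-\ell_2(z_2)-\ell_3(z_3)}}{(1+\operatorname{diam}T)^{d+1}},\qquad w(\infty,\infty,z_3)=\lambda^{-\ell_3(z_3)} .
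$$

The constant $\nu<1$ is fixed by

$$
\nu=\frac1{208\,C_d},\qquad C_d=2^{d+2}\lambda^5\sum_{z\in\mathbb Z^d}(1+|z|)^{-d-1}.
$$

**Lemma 6.** *For every family $\mathbf T$ of $k$ triples there are numbers $M_{\mathbf{TS}}\ge0$ such that*

$$
\mathcal GF_{\mathbf T}\le-\frac k2F_{\mathbf T}+\sum_{\mathbf S}M_{\mathbf{TS}}F_{\mathbf S},\qquad \sum_{\mathbf S}M_{\mathbf{TS}}W_{\mathbf S}\le\frac k8W_{\mathbf T}. \tag{A3}
$$

*The families $\mathbf S$ that occur are rooted if and only if $\mathbf T$ is.*

*Proof.* Fix $(x,\alpha)$ and $y=x+e_\alpha$. We use two operations on families.

*Moves.* For a subset $J$ of the legs located at $x$, let $\mathbf T^J$ be obtained by moving these legs to $y$. Put $\mu_J=\prod_{i\in J}\mu_i$. All legs at $x$ belong to the same triple.

*Forks.* For a nonempty proper subset $I\subset\{1,2,3\}$, replace one triple $T$ by two triples $T_x$ and $T_y$. The triple $T_x$ keeps the legs $i\in I$ and has its other legs at $x$. The triple $T_y$ keeps the legs $i\notin I$ and has its other legs at $y$. For a rooted triple only $I=\{1,2\}$ and $I=\{3\}$ are allowed.

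We claim that

$$
F'_{\mathbf T}\le(1-\vartheta)F_{\mathbf T}+\sum_{J\ne\emptyset}\mu_JF_{\mathbf T^J}+\sum_J\mu_J\sum_{\text{forks }\mathbf S\text{ of }\mathbf T^J}F_{\mathbf S}. \tag{A4}
$$

Here $\vartheta=h_\alpha(x)/\phi_3(x)$ if $x$ is active and carries a third leg, and $\vartheta=0$ otherwise. For $J\ne\emptyset$ only the moved triple is forked. For $y\notin\Lambda$ the sums are omitted.

If the jump is not merging, $\chi_{\mathbf T}$ can change only when $x$ carries a leg and leaves its block. In that case $F'_{\mathbf T}=0$. Lemma 5 therefore gives $F'_{\mathbf T}\le(1-\vartheta)F_{\mathbf T}$.

If the jump is merging, insert Eq. (A2) for each leg at $x$ and expand the product. The term labeled $J$ is at most $\mu_J\chi_{\mathbf T}(\pi')$ times the product of the old weights of $\mathbf T^J$. The term $J=\emptyset$ carries the additional factor $1-\vartheta$. Since $x$ and $y$ share a block of $\pi'$, we have $\chi_{\mathbf T}(\pi')=\chi_{\mathbf T^J}(\pi')$.

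Suppose the term is nonzero. If each triple of $\mathbf T^J$ lies in one block of the finer partition $\pi$, then $\chi_{\mathbf T^J}(\pi)=1$, which gives the first two terms of Eq. (A4).

Otherwise exactly one triple has legs in both of the united blocks. For $J\neq\emptyset$ it is the moved triple. Let $I$ label its legs in the old block of $x$. The corresponding fork $\mathbf S$ has $\chi_{\mathbf S}(\pi)=1$. The site $y$ is active. So is $x$, since otherwise its block would be $\{x\}$ and the legs in $I$ would have weight zero. The three new legs thus have weights at least one, and the term is at most $\mu_JF_{\mathbf S}$. This proves Eq. (A4).

Now sum over $(x,\alpha)$. Because $h_1+h_2=a_x\ge\phi_3(x)/2$, each triple contributes at most $-F_{\mathbf T}/2$ through $\vartheta$. It remains to add up the $W$-weights of moves and forks.

A move changes the diameter by at most one, so

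$$
\mu_J\,w(T^J)\le(2/\lambda)^{|J|}\,2^{d+1}w(T)\le w(T)/256 .
$$

Each triple has at most $14$ moves. Their total is less than $w(T)/16$.

For a fork of an ordinary triple, $\sum_i\ell_i=0$ implies that the power of $\lambda$ in $w(T_x)w(T_y)/w(T)$ is $-\sum_{i\in I}\ell_i(e_\alpha)\le5$. Moreover,

$$
1+\operatorname{diam}T\le(1+\operatorname{diam}T_x)+(1+\operatorname{diam}T_y),
$$

so one of the two brackets is at least half of the left-hand side. Consequently

$$
\frac{w(T_x)w(T_y)}{w(T)}\le2^{d+1}\lambda^5\nu\Big[(1+\operatorname{diam}T_x)^{-d-1}+(1+\operatorname{diam}T_y)^{-d-1}\Big].
$$

We have $\operatorname{diam}T_x\ge|x-z_i|$ for $i\in I$, and $\operatorname{diam}T_y\ge|y-z_i|$ for $i\notin I$. The sum of the ratio over $x$ is therefore at most $C_d\nu$. For a rooted triple the ratio equals $\lambda\nu(1+|y-z_3|)^{-d-1}$ or $\lambda^{-1}\nu(1+|x-z_3|)^{-d-1}$, and the same bound holds.

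There are two values of $\alpha$ and at most six sets $I$. Forks with $J=\emptyset$ thus contribute at most $12C_d\nu\,w(T)$ per triple, and forks following a move contribute at most $\frac6{16}C_d\nu\,w(T)$. Their sum is below $13C_d\nu\,w(T)=w(T)/16$. Adding the moves gives Eq. (A3). ∎

## Appendix B: Coherent hopping and proof of Theorem 1

Put $p(\tau)=\max_x\langle a_x\rangle$ and $r=|t|/\max(1,|U|)$. Then $r^2+\varepsilon\le2\delta$.

We will use the following estimate. For an even operator $O$ supported on a set $Z$,

$$
\big|\mathrm{Tr}\,\rho O-\langle\Omega|O|\Omega\rangle\big|\le4\|O\|\Big(\sum_{z\in Z}\langle q_z\rangle\Big)^{1/2}. \tag{B1}
$$

To see this, let $P=\prod_{z\in Z}(1-q_z)$, $Q=1-P$ and $O_1=O-\langle\Omega|O|\Omega\rangle$. Then $PO_1P=0$, so $O_1=QO_1+PO_1Q$. Apply the Cauchy-Schwarz inequality to both terms and use $Q\le\sum_{z\in Z}q_z$.

### 1. A general local term

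Let $\mathcal K$ be either a term $\mathcal V_z$ or the generator of hopping on one bond, and let $Z$ be its support. If $Z$ contains no leg of $\mathbf T$, then $\mathcal K^\dagger F_{\mathbf T}=0$.

Otherwise fix $\pi$ with $\chi_{\mathbf T}(\pi)=1$, and write $F_{\mathbf T}=F_{\rm in}F_{\rm out}$ according to whether the legs lie inside or outside $Z$. The factor $F_{\rm out}$ is nonnegative and even, so it commutes with all operators on $Z$. Also $\|F_{\rm in}\|\le(2\lambda^6)^{3|Z|}$. Hence, as operators,

$$
\mathcal K^\dagger F_{\mathbf T}=(\mathcal K^\dagger F_{\rm in})F_{\rm out}\le C(|t|+\varepsilon)F_{\rm out}\le C(|t|+\varepsilon)F_{\mathbf T\setminus Z}. \tag{B2}
$$

Here $\mathbf T\setminus Z$ is obtained by deleting the triples $(z,z,z)$ with $z\in Z$, and $F_\emptyset=1$. For the last inequality, note that every remaining leg in $Z$ belongs to a triple with two distinct points. Its site is then active for every $\eta$, and its weight is at least one. For $\mathcal K=\mathcal V_z$ the prefactor can be taken to be $C\varepsilon$.

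At most $Ck$ terms touch a leg, and $W_{\mathbf T\setminus Z}\le\nu^{-|Z|}W_{\mathbf T}$. For small $c_0$, the terms with $\mathbf T\setminus Z\neq\emptyset$ can therefore be added to $M$ in Eq. (A3), raising $k/8$ to at most $k/4$. This covers all terms when $\mathbf T$ is rooted.

If $\mathbf T\setminus Z=\emptyset$, then $W_{\mathbf T}\ge\nu^{|Z|}$, and there are at most $C$ such terms. The imperfections among them contribute at most $C\varepsilon W_{\mathbf T}$. For hopping, this case arises only if $\mathbf T$ consists of one triple $(z,z,z)$, or of two such triples on neighboring sites. We call these families *short* and treat all their hopping terms separately.

### 2. Short families

Let $F^0$ be the operator $F_{\mathbf T}$ evaluated on the partition into single points, and put $Y=i[H_t,F^0]$. We have $F_{\mathbf T}(\cdot,\pi)=F^0$ unless a site of $\mathbf T$ lies in a larger block, which has probability at most $2p$. Thus

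$$
\langle i[H_t,F_{\mathbf T}]\rangle\le\mathrm{Tr}\,\rho Y+C|t|p. \tag{B3}
$$

We now construct a local Hermitian operator $X_{\mathbf T}$ with

$$
|\mathrm{Tr}\,\rho X_{\mathbf T}|\le Cr\sqrt p,\qquad 
\mathrm{Tr}\,\rho\,(Y+\mathcal L^\dagger X_{\mathbf T})\le C\big(r\sqrt p+|t|p+\varepsilon\big). \tag{B4}
$$

If $|U|\le1$, take $X_{\mathbf T}=0$. The operator $Y$ is local, has zero diagonal and has norm at most $Cr$, so Eq. (B1) gives the claim.

If $|U|>1$, we use the first step of the standard $t/U$ expansion [23]. Write $H_t=H_0+H_++H_-$, where $H_0$ conserves $D$ and $H_\pm$ changes it by $\pm1$. Put $Y_n=i[H_n,F^0]$ and

$$
X_{\mathbf T}=\frac iU(Y_+-Y_-).
$$

In the occupation basis this is a real symmetric matrix with zero diagonal and norm at most $Cr$. The first bound in Eq. (B4) follows from Eq. (B1). Since $i[UD,X_{\mathbf T}]=-Y_+-Y_-$,

$$
Y+\mathcal L^\dagger X_{\mathbf T}=Y_0+i[H_t,X_{\mathbf T}]+\mathcal D^\dagger X_{\mathbf T}+\mathcal V^\dagger X_{\mathbf T}.
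$$

All four terms are even and have supports of bounded size. We estimate them in turn.

- Each bond term of $H_0$ annihilates states in which both sites are singly occupied. Hence $Y_0=QY_0Q$, with $Q$ as above for the sites of all bonds touching $\mathbf T$. This gives $\mathrm{Tr}\,\rho Y_0\le C|t|p$.
- The matrix $i[H_t,X_{\mathbf T}]$ is Hermitian and purely imaginary, so its diagonal vanishes. By Eq. (B1) it contributes at most $Cr\sqrt p$.
- We have $\langle\Omega|\mathcal D^\dagger X_{\mathbf T}|\Omega\rangle=0$ because $\mathcal D(|\Omega\rangle\langle\Omega|)=0$. This term also contributes at most $Cr\sqrt p$.
- The last term has norm at most $C\varepsilon$.

This proves Eq. (B4). For families that are not short we set $X_{\mathbf T}=0$.

### 3. Maximum principle

Let $G_{\mathbf T}=\langle F_{\mathbf T}\rangle/W_{\mathbf T}$. For rooted families, Eqs. (A1), (A3) and (B2) give

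$$
\dot G_{\mathbf T}\le-\frac k2G_{\mathbf T}+\frac k4\max_{\mathbf S\text{ rooted}}G_{\mathbf S}.
$$

At $\tau=0$ there is one block. Only families consisting of a single rooted triple then have $G_{\mathbf T}\ne0$, and these satisfy $G_{\mathbf T}\le2\lambda^L$.

No rooted $G_{\mathbf T}$ can reach the barrier $3\lambda^Le^{-\tau/10}$. At a first contact its logarithmic derivative would be at most $-1/4$, whereas contact from below requires at least $-1/10$. Therefore

$$
\langle F_{\{(\infty,\infty,x)\}}\rangle\le E(\tau):=3\lambda^{2L}e^{-\tau/10}. \tag{B5}
$$

For ordinary families define

$$
\tilde G_{\mathbf T}=G_{\mathbf T}+\frac{\mathrm{Tr}\,\rho X_{\mathbf T}}{W_{\mathbf T}},\qquad 
\theta=\max\Big(0,\max_{\mathbf T\text{ ordinary}}\tilde G_{\mathbf T}\Big),\qquad 
\xi=C_1\big(r\sqrt p+|t|p+\varepsilon\big).
$$

Short families have $W_{\mathbf T}\ge\nu^2$. For a large enough $C_1$, Eqs. (A3) and (B2)–(B4) thus give $|\tilde G_{\mathbf T}-G_{\mathbf T}|\le\xi$ and

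$$
\frac{d\tilde G_{\mathbf T}}{d\tau}\le-\frac k2G_{\mathbf T}+\frac k4\max_{\mathbf S\text{ ordinary}}G_{\mathbf S}+\xi\le k\Big(-\frac12\tilde G_{\mathbf T}+\frac14\theta+2\xi\Big). \tag{B6}
$$

We close this inequality by bounding $\xi$. Since $a_x\le F_{\{(x,x,x)\}}+F_{\{(\infty,\infty,x)\}}$ and $w(x,x,x)=\nu<1$,

$$
p\le\theta+\xi+E. \tag{B7}
$$

Next, $C_1r\sqrt p\le p/200+50C_1^2r^2$, and $C_1|t|\le1/200$ for small $c_0$. Hence $\xi\le p/100+C\delta$. Combining this with Eq. (B7) yields

$$
2\xi\le\frac{\theta+E}{20}+C_2\delta . \tag{B8}
$$

Equation (B6) becomes

$$
\frac{d\tilde G_{\mathbf T}}{d\tau}\le k\Big(-\frac12\tilde G_{\mathbf T}+\frac3{10}\theta+E+C_2\delta\Big).
$$

Take the barrier $\beta(\tau)=20\,[E(\tau)+C_2\delta]$. Initially $G_{\mathbf T}=0$ for ordinary families, so $\tilde G_{\mathbf T}(0)\le Cr\le1<\beta(0)$ for small $c_0$. At a first contact we would have $\tilde G_{\mathbf T}=\theta=\beta$ and

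$$
\frac{d\tilde G_{\mathbf T}}{d\tau}\le-\frac3{20}\beta<-\frac1{10}\beta\le\dot\beta,
$$

which is impossible. Thus $\theta\le\beta$ at all times.

Equations (B7) and (B8) now give $\langle q_x\rangle\le p\le2\beta$. This is Eq. (7). None of the constants depends on $L$, $U$ or the initial state. ∎

## Appendix C: Proofs of Propositions 3 and 4

*Proof of Proposition 3(a).* For a bond with $x\in A$ and $y\in B$, take

$$
O=c^\dagger_{y\uparrow}c_{x\uparrow}(1-q_x)(1-q_y).
$$

Then $\langle\Omega|O=0$, $\langle\Omega|HO|\Omega\rangle=-t$ and $\langle\Omega|\mathcal D^\dagger O|\Omega\rangle=0$. Hence $|\langle\Omega|\mathcal L^\dagger O|\Omega\rangle|=|t|$.

The operator $\mathcal L^\dagger O$ has norm at most $C(\gamma+|U|)$ and is supported on a bounded neighborhood $Z$ of the bond. Its expectation vanishes in a steady state, so Eq. (B1) gives

$$
t^2\le C(\gamma^2+U^2)\sum_{z\in Z}\langle q_z\rangle .
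$$

Summing over the bonds proves the claim. ∎

*Proof of Proposition 3(b).* We use the quasi-locality of Lindblad dynamics [24]. For a bounded observable on at most two sites, discarding all terms farther than $n$ from its support changes the evolved observable by at most $K_1e^{K_2\tau-K_3n}$ in norm, with positive constants independent of $L$. The proof of this bound uses that the evolution is a contraction, that terms with disjoint supports commute, and that a term annihilates observables supported elsewhere. All three properties hold here for even observables.

Choose $n=O(\tau+\ln L)$ so that the error is at most $1/L$. If the balls of radius $n$ around $x$ and $y$ are disjoint and lie in the translation-invariant region, the truncated expectation factorizes. Then

$$
\langle m_xm_y\rangle=(-1)^{|x|+|y|}\,\bar m^2+O(1/L),
$$

where $\bar m\in[-1,1]$ does not depend on $x$ or $y$. The remaining pairs form a fraction $O(n/L)$ of all pairs. Since $N^{-1}\sum_x(-1)^{|x|}=O(1/L)$, the claim follows. ∎

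*Proof of Proposition 4.* We use a monotone comparison, as in the theory of attractive particle systems [25]. Order the site states by $+<0<-$ and $+<2<-$, and order configurations site by site. Then $u_y$ and $q_y$ are increasing functions, and Eq. (5) shows that both updates preserve the order. On diagonal observables, the dissipator built from the operators (2) acts as the classical generator $\mathcal G_0$ of these updates.

Let $g$ be an increasing function, and fix a bond and a spin direction. Hopping either annihilates a configuration $\eta$ or couples it to a single partner $\tilde\eta$. Put $\Delta(\eta)=g(\tilde\eta)-g(\eta)$, with $\Delta=0$ in the first case.

The commutator with the hopping term consists of $2\times2$ blocks of norm $|t||\Delta|$, so it is bounded above by the diagonal operator $|t||\Delta|$. Incoherent hopping contributes $\kappa\Delta$. Since $|t|\le\kappa$, the sum is at most

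$$
2\kappa\max(\Delta,0)\le2\kappa\,[g(\eta^{--})-g(\eta)],
$$

where $\eta^{--}$ has both sites of the bond set to $-$.

The generator of Proposition 4 therefore satisfies $\mathcal L^\dagger g\le\mathcal G_1g$. Here $\mathcal G_1$ is $\mathcal G_0$ plus resets $\eta\to\eta^{--}$ at rate $4\kappa$ per bond. All updates of $\mathcal G_1$ preserve the order, so $e^{s\mathcal G_1}q_x$ is increasing for $s\ge0$. It follows that $\mathrm{Tr}\,\rho(s)\,e^{(\tau-s)\mathcal G_1}q_x$ is nonincreasing in $s$, and hence

$$
\langle q_x\rangle_\tau\le\mathrm{Tr}\,\rho(0)\,e^{\tau\mathcal G_1}q_x .
$$

Finally, $\mathcal G_1$ is the action of Eq. (4) on diagonal observables when $t=0$ and the imperfections are the bond jump operators $2\sqrt\kappa\,|{-}{-}\rangle\langle s_1s_2|$. These satisfy Eq. (6) with $R=1$ and $\varepsilon=64d\kappa$, so Theorem 1 applies. ∎
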